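\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\tb}{tb_{\mathbb{Q}}}
\newcommand{\rot}{rot_{\mathbb{Q}}}
\newcommand{\ts}{\tau^{\ast}_{c(\xi)}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[A vanishing theorem for contact $(+1)$-surgeries]{A short proof of a vanishing theorem for contact $(+1)$-surgeries on rational homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Li and Wu gave a sufficient condition, in terms of a $\tau$-invariant, for contact $(+1)$-surgery along a Legendrian knot in a rational homology 3-sphere to have vanishing contact invariant. We give a short proof of their theorem, by applying positivity of holomorphic triangles to both orientations of the knot. The proof needs no mapping cone formula, and it does not have to identify the Spin$^c$ structure that carries the contact invariant.
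\end{abstract}

\maketitle

\section{Introduction}

A contact structure $\xi$ on a closed 3-manifold $Y$ is either tight or overtwisted, and a standard way to certify tightness is to show that the Ozsv\'ath--Szab\'o invariant $c(\xi)\in\HF(-Y)$ is nonzero \cite{OSzContact}. By a theorem of Ding and Geiges \cite{dg}, contact $(\pm1)$-surgeries suffice to build every closed connected contact 3-manifold from $(S^3,\xi_{st})$. Contact $(-1)$-surgery keeps a nonzero invariant nonzero, so the question is what contact $(+1)$-surgery does. For knots in $(S^3,\xi_{st})$ the answer is known from work of Lisca and Stipsicz \cite{ls}, Golla \cite{gol}, and Mark and Tosun \cite{mt}.

Now let $K$ be an oriented knot in a rational homology 3-sphere $Y$, and assume $c(\xi)\neq0$. Extending bounds of Plamenevskaya \cite{p} and Hedden \cite{h}, Li and Wu \cite[Theorem 1.1]{lw} proved that every oriented Legendrian representative $L$ of $K$ satisfies
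\begin{equation}\label{eq:lw}
\tb(L)+\rot(L)\leq 2\ts(Y,K)-1.
\end{equation}
The invariant $\ts$ is recalled in Section~\ref{sec:knots}. Write $(Y_{+1}(L),\xi_{+1}(L))$ for the contact manifold produced by contact $(+1)$-surgery along $L$. The main theorem of Ding, Li and Wu is the following.

\begin{theorem}[{\cite[Theorem 1.1]{dlw}}]\label{thm:main}
Let $(Y,\xi)$ be a contact rational homology 3-sphere with $c(\xi)\neq0$, and let $L$ be a Legendrian representative of a knot $K\subset Y$. If
$$\tb(L)+|\rot(L)|<2\ts(Y,K)-1,$$
then $c(\xi_{+1}(L))=0$.
\end{theorem}

The proof in \cite{dlw} starts from Baldwin's theorem \cite{bal} that a single Spin$^c$ structure on the surgery cobordism carries $c(\xi)$ to $c(\xi_{+1}(L))$. Its Chern class is found, up to sign, from an almost complex structure and a computation of $d_3$-invariants, with a separate argument when $\tb(L)=-1$. The contact invariant is then located in the mapping cone for the surgery and shown to be a boundary.

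We replace all of these steps by one observation. Let $K^r$ denote the reverse of $K$. If the map induced by a 2-handle attached along $K$ does not kill a Floer class, then the $\tau$-invariants of that class for $K$ and for $K^r$ add up to at least the framing (Proposition~\ref{prop:key}). The Spin$^c$ structure cancels out of this sum. For contact $(+1)$-surgery, the resulting inequality is exactly opposite to the sum of the bounds \eqref{eq:lw} for $K$ and $K^r$, so both bounds must be sharp. This gives a signed form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:signed}
Let $(Y,\xi)$ be a contact rational homology 3-sphere with $c(\xi)\neq0$, and let $L$ be an oriented Legendrian representative of an oriented knot $K\subset Y$. If $c(\xi_{+1}(L))\neq0$, then
\begin{align*}
\tb(L)+\rot(L)&=2\ts(Y,K)-1,\\
\tb(L)-\rot(L)&=2\ts(Y,K^r)-1.
\end{align*}
\end{theorem}

We use two facts from contact topology: the bound \eqref{eq:lw}, which is also used in \cite{dlw}, and the naturality of $c(\xi)$ in its original form, summed over all Spin$^c$ structures. The contribution of this note is the proof. The signs in Theorem~\ref{thm:signed} could also be obtained by combining \cite{dlw} with the Chern class computation of Wan \cite{wan}.

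The closest earlier argument is due to Hedden and Raoux. Inequality \eqref{eq:one} below is their relative adjunction inequality \cite[Theorem 1]{hr1} for the core disk of a 2-handle; for very negative framings it goes back to \cite{OSzFourBall,h,r}. In \cite[Theorem 2.7]{hr2} they combine relative adjunction with the bound \eqref{eq:lw} to prove a slice-Bennequin inequality in cobordisms, and our proof can be viewed as the case of equality in that combination. We do not use their theorems, since for the core disk positivity is enough.

\section{Knots in rational homology 3-spheres}\label{sec:knots}

Floer homology is taken with $\mathbb{Z}/2\mathbb{Z}$ coefficients. In this section $M$ is an oriented rational homology 3-sphere, $K\subset M$ is an oriented knot of order $q$ in $H_1(M;\mathbb{Z})$, and $F$ is a rational Seifert surface with $\partial F=qK$. We fix a basepoint on the boundary of a tubular neighborhood of $K$ and use it as the point $w$ for both orientations of $K$. The groups $\HF$ and the cobordism maps between them do not depend on the Heegaard diagrams used to compute them \cite{OSzFour,jtz}.

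\subsection{Filtrations and $\tau$-invariants}

Let $(\Sigma,\boldsymbol{\alpha},\boldsymbol{\beta},w,z)$ be a doubly pointed Heegaard diagram for $(M,K)$. With the conventions of \cite{hl,dlw}, a generator $x$ has Alexander grading
$$A(x)=\frac{1}{2q}\big(\langle c_1(\underline{\fs}_{w,z}(x)),[F]\rangle+q\big).$$
The generators with $A(x)\leq s$ span a subcomplex $\mathcal{F}_s\subset\widehat{CF}(M)$. For a nonzero class $a\in\HF(M,\fs)$, let $\tau_a(M,K)$ be the least $s$ such that $a$ is represented by a cycle in $\mathcal{F}_s$. For a nonzero class $b\in\HF(-M,\fs)$, let $\tau^\ast_b(M,K)$ be the least $s$ such that some cycle in $\mathcal{F}_s$ pairs nontrivially with $b$. Duality of the filtered complexes gives
\begin{equation}\label{eq:dual}
\tau^\ast_b(M,K)=-\tau_b(-M,K);
\end{equation}
see \cite[Proposition 28]{h} and \cite[Proposition 2.3]{lw}.

Sources differ in how a diagram orients its knot, and in how $\HF(-M)$ is identified with the dual of $\HF(M)$. A change of convention may exchange $K$ and $K^r$ on one side of \eqref{eq:dual}, or change the sign of $\rot$ in \eqref{eq:lw} and Theorem~\ref{thm:signed}. Our argument is symmetric in $K$ and $K^r$, so this affects neither the proof nor Theorem~\ref{thm:main}.

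\subsection{Triangles for a 2-handle attachment}

Let $\mu$ be the meridian of $K$, let $\lambda$ be any longitude, and put $n=lk_{\mathbb{Q}}(K,\lambda)\in\mathbb{Q}$. Let $X$ be the cobordism obtained from $M\times[0,1]$ by attaching a 2-handle along $K$ with framing $\lambda$. If $C$ is the core disk, oriented by $\partial C=K$, then
$$\Delta=\tfrac1q\,[F-qC]\in H_2(X;\mathbb{Q})$$
has self-intersection $n$. Reversing $K$ changes $\Delta$ to $-\Delta$ and leaves $X$ and $n$ unchanged.

We describe $X$ by the usual Heegaard triple $(\Sigma,\boldsymbol{\alpha},\boldsymbol{\beta},\boldsymbol{\gamma})$ of genus $g$. Thus $\beta_g=\mu$, the curve $\gamma_g=\lambda$ meets $\boldsymbol{\beta}$ in a single point $\theta\in\mu$, and $\gamma_i$ is a small translate of $\beta_i$ for $i<g$. Near $\theta$, draw $\lambda$ as the horizontal axis pointing right and $\mu$ as the vertical axis pointing up. Put $z$ in the upper left quadrant and $w$ in the upper right quadrant. Then $(\Sigma,\boldsymbol{\alpha},\boldsymbol{\beta},w,z)$ is a diagram for $(M,K)$. We make the triple admissible by winding $\boldsymbol{\alpha}$ away from this picture.

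Let $\Theta\in\mathbb{T}_\beta\cap\mathbb{T}_\gamma$ be the top generator. For $\ft\in\mathrm{Spin}^c(X)$, the map $F_{X,\ft}$ on $\HF(M)$ counts rigid holomorphic triangles in classes $\psi\in\pi_2(x,\Theta,y)$ with $\fs_w(\psi)=\ft$ and $n_w(\psi)=0$.

The next identity is known; see \cite[Lemma 4.1]{r} and \cite[Section 4]{hl}. It is purely topological. We include the calculation because it is usually stated for negative or nonzero framings, and we need all of them.

\begin{lemma}\label{lem:triangle}
Every class $\psi\in\pi_2(x,\Theta,y)$ satisfies
$$2A(x)=\langle c_1(\fs_w(\psi)),\Delta\rangle+n+2n_z(\psi)-2n_w(\psi).$$
\end{lemma}

\begin{proof}
The class $q\lambda-qn\mu$ vanishes in the homology of the knot exterior. So there is a 2-chain $P$ in $\Sigma$ whose boundary is $q\lambda-qn\mu$ plus a combination of the $\alpha$-curves and $\beta_1,\dots,\beta_{g-1}$. It represents $q\Delta$, and $n_w(P)-n_z(P)=qn$. We compare two standard formulas involving $P$.

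Let $\hat\chi(P)$ be the Euler measure of $P$. Let $n_x(P)$ be the sum, over the coordinates of $x$, of the average of the four adjacent multiplicities. By \cite[Proposition 1.3]{hl},
\begin{equation}\label{eq:A}
2qA(x)=\hat\chi(P)+2n_x(P)-\big(n_w(P)-\tfrac q2\big)-\big(n_z(P)-\tfrac q2\big),
\end{equation}
where the terms in parentheses are the averages of the multiplicities on the two sides of $\lambda$ near $w$ and near $z$. By \cite[Proposition 6.3]{OSzFour},
$$\langle c_1(\fs_w(\psi)),q\Delta\rangle=\hat\chi(P)-2n_w(P)+\#(\partial P)+2\sigma(\psi,P),$$
where $\#(\partial P)$ counts boundary components with multiplicity and $\sigma$ is the dual spider number. To evaluate $\sigma+\frac12\#(\partial P)$, one joins a point $o$ of the triangle to the $\alpha$-, $\beta$- and $\gamma$-edges by three legs. One starts with the total multiplicity of $P$ at $\psi(o)$ and adds the jumps in multiplicity where each leg crosses curves of its own family. Jumps at the foot of a leg have weight $\frac12$.

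Take $o$ next to the vertex $x$, with short $\alpha$- and $\beta$-legs. Together these contribute $n_x(P)$. Run the $\gamma$-leg along the $\beta$-edge from $x$ to $\Theta$, so that it meets $\lambda$ only at $\theta$. Its upward multiplicity along $\mu$ is $m=n_w(\psi)-n_z(\psi)$ just above $\theta$. Since it ends at $\theta$, the multiplicity just below $\theta$ is $m+1$. So this leg contributes $q(m+\frac12)$, and
$$\langle c_1(\fs_w(\psi)),q\Delta\rangle=\hat\chi(P)+2n_x(P)-2n_w(P)+q+2qm.$$
Subtract this from \eqref{eq:A} and divide by $q$.
\end{proof}

\subsection{A bound on the framing}

\begin{proposition}\label{prop:key}
Let $a\in\HF(M,\fs)$. If $F_{X,\ft}(a)\neq0$ for some $\ft\in\mathrm{Spin}^c(X)$, then
$$\tau_a(M,K)+\tau_a(M,K^r)\geq n.$$
\end{proposition}

\begin{proof}
Represent $a$ by a cycle whose generators all have Alexander grading at most $\tau_a(M,K)$. Since $F_{X,\ft}(a)\neq0$, one of these generators $x$ is a vertex of a holomorphic triangle $\psi$ with $\fs_w(\psi)=\ft$ and $n_w(\psi)=0$. Positivity of intersections gives $n_z(\psi)\geq0$. Hence, by Lemma~\ref{lem:triangle},
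\begin{equation}\label{eq:one}
2\tau_a(M,K)\geq 2A(x)\geq n+\langle c_1(\ft),\Delta\rangle.
\end{equation}
The hypothesis does not involve the orientation of $K$. We may therefore apply \eqref{eq:one} to $K^r$, with the same $a$ and $\ft$, and obtain
\begin{equation}\label{eq:two}
2\tau_a(M,K^r)\geq n-\langle c_1(\ft),\Delta\rangle.
\end{equation}
Add the two inequalities.
\end{proof}

\section{Contact $(+1)$-surgeries with vanishing contact invariants}

Let $L$ be an oriented Legendrian knot in a contact rational homology 3-sphere $(Y,\xi)$, and take $K$ to be its underlying smooth knot. We use the invariants $\tb$ and $\rot$ of Baker and Etnyre \cite{be}. In particular, $\tb(L)$ is the rational linking number of $L$ with its contact push-off. Reversing $L$ preserves $\tb(L)$ and changes the sign of $\rot(L)$.

Let $W$ be the 2-handle cobordism from $Y$ to $Y_{+1}(L)$. Naturality of the contact invariant (\cite{OSzContact}; see \cite[Theorem 2.2]{ls}) states that
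\begin{equation}\label{eq:nat}
c(\xi_{+1}(L))=\sum_{\ft\in\mathrm{Spin}^c(-W)}F_{-W,\ft}(c(\xi)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
The surgery framing has linking number $\tb(L)+1$ with $K$ in $Y$. So $-W$ is the cobordism $X$ of Section~\ref{sec:knots}, with $M=-Y$ and $n=-\tb(L)-1$. Since $c(\xi_{+1}(L))\neq0$, some term of \eqref{eq:nat} is nonzero. Proposition~\ref{prop:key} and \eqref{eq:dual} then give
\begin{equation}\label{eq:upper}
\ts(Y,K)+\ts(Y,K^r)\leq\tb(L)+1.
\end{equation}
On the other hand, \eqref{eq:lw} for $L$ and for its reverse reads
\begin{align*}
2\ts(Y,K)&\geq\tb(L)+1+\rot(L),\\
2\ts(Y,K^r)&\geq\tb(L)+1-\rot(L).
\end{align*}
If either of these were strict, their sum would contradict \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c(\xi_{+1}(L))\neq0$, then Theorem~\ref{thm:signed} gives
$$2\ts(Y,K)-1=\tb(L)+\rot(L)\leq\tb(L)+|\rot(L)|,$$
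contrary to the hypothesis.
\end{proof}

\begin{remark}
The proof of \eqref{eq:lw} in \cite{lw} appeals to a large surgery formula, but only to obtain \eqref{eq:one} for very negative framings. Thus no surgery formula is needed for that input either.
\end{remark}

\begin{remark}
The Spin$^c$ structure that is the starting point of \cite{dlw} can be read off afterwards. Suppose $c(\xi_{+1}(L))\neq0$ and $F_{-W,\ft}(c(\xi))\neq0$. Since \eqref{eq:upper} is an equality, so are \eqref{eq:one} and \eqref{eq:two}. This determines $\langle c_1(\ft),\Delta\rangle$ and shows that its absolute value is $|\rot(L)|$. The restriction of $\ft$ to $-Y$ is determined by $c(\xi)$, so $\ft$ is unique.
\end{remark}

\begin{example}
In $(S^3,\xi_{st})$ we have $\ts(S^3,K)=\ts(S^3,K^r)=\tau(K)$. By Theorem~\ref{thm:signed}, if $c(\xi_{+1}(L))\neq0$ then $rot(L)=0$ and $tb(L)=2\tau(K)-1$, as in \cite[Theorem 1.1]{gol}.

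In other manifolds the rotation number need not vanish, as the following example from \cite[Section 3]{dlw} shows. Let $(Y,\xi)$ be contact $(-1)$-surgery on a right-handed trefoil with $tb=0$ and $rot=-1$, and let $L\subset Y$ be the image of a Legendrian push-off of the trefoil. Then $\tb(L)=0$ and $\rot(L)=-1$, and contact $(+1)$-surgery along $L$ returns $(S^3,\xi_{st})$. Theorem~\ref{thm:signed} gives $\ts(Y,K)=0$ and $\ts(Y,K^r)=1$. So $\ts$ does depend on the orientation of the knot. Once that orientation is fixed, the bound \eqref{eq:lw} has to be used as stated in \cite{lw}, without an absolute value.
\end{example}

\end{document}
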